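\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\title{\textbf{Optimal Shrinkage Rates for Non-Local Priors\\ in High-Dimensional Regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Bayesian model averaging under non-local priors shrinks a spurious coefficient at rate $n^{-2}$ (moment prior) or $e^{-c\sqrt n}$ (inverse and exponential moment priors), times its prior odds of inclusion. In growing dimension these rates were established for orthogonal designs, known variance and $p<n$. We determine the rates for correlated designs, unknown variance and any number $p$ of predictors with $q\log p=o(n)$, where $q$ is the largest model size. The bounds on the total size of the spurious estimates are attained by Gaussian designs, including the constant in the exponent. For a single coefficient we give a limit law, an exact exponent, and upper and lower bounds that show where the classical rates break down. With a Beta-Binomial prior and a true model of bounded size, they hold for all designs with sparse eigenvalues bounded below if and only if $\log p=O(\sqrt{nq})$ (moment prior) or $\log p=O(\sqrt n\,q^{1/3})$ (the other two). The first restriction disappears when the variance is known. We also find the exact thresholds for selection consistency at a fixed prior dispersion $\tau$. For Gaussian designs and a uniform model prior they are $p=o\{(n/\log n)^{3/2}\}$ and $\log p=\sqrt{8\tau n/27}$.

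\vspace{.2in}
\noindent\textsc{Keywords}: Non-Local Priors, Bayesian Model Averaging, Shrinkage, Variable Selection, Phase Transition

\section{Introduction}

A high-dimensional regression method should remove a great many irrelevant coefficients without disturbing the few relevant ones. Non-local priors (NLPs; Johnson and Rossell 2010) pursue this goal through densities that vanish at zero. We ask how well Bayesian model averaging (BMA) under these priors achieves it when the number of predictors $p$ far exceeds the sample size $n$.

Let $y\sim N(X\theta,\phi I)$, where $X$ has columns $x_1,\ldots,x_p\in\mathbb R^n$. For $k\subset\{1,\ldots,p\}$ with $|k|\le q$, model $M_k$ sets $\theta_i=0$ for $i\notin k$. Given $\phi$, the standardized coefficients $\theta_i/\sqrt\phi$, $i\in k$, are independent with one of the densities
\begin{equation}\label{eq:priors}
\pi_M(u)=\frac{u^2}{\tau}N(u;0,\tau),\qquad
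\pi_I(u)=\frac{\sqrt\tau}{\sqrt\pi\,u^2}e^{-\tau/u^2},\qquad
\pi_E(u)=e^{\sqrt2-\tau/u^2}N(u;0,\tau).
\end{equation}
These define the pMOM, piMOM and peMOM priors (Johnson and Rossell 2012; Rossell, Telesca and Johnson 2013). The dispersion $\tau>0$ is fixed, and we write $\pi$ for the density in use. Under all models $\phi$ has the same proper prior, with a positive and continuously differentiable density, such as an inverse gamma. The BMA estimate is
\[
E(\theta\mid y)=\sum_k E(\theta\mid M_k,y)P(M_k\mid y).
\]
The data are generated at $(\theta^*,\phi^*)$. We denote by $t$ the support of $\theta^*$, by $s=|t|$ its size, and by $\hat\theta_t$ the oracle least squares estimate under $M_t$.

Rossell and Telesca (2017; Proposition 4 of the 2014 preprint) showed that for $j\notin t$
\begin{equation}\label{eq:classical}
E(\theta_j\mid y)=O_p(rn^{-2})\ \ \text{(pMOM)},\qquad
E(\theta_j\mid y)=O_p(re^{-c\sqrt n})\ \ \text{(piMOM, peMOM)},
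\end{equation}
where $r$ denotes prior odds of inclusion and $c>0$ is unspecified. They also showed that the active coefficients are within $O_p(n^{-1})$ of $\hat\theta_t$. Their result covers regular models of fixed dimension, and linear models with $p=O(n^\alpha)$, $\alpha<1$, diagonal $X'X$ and known $\phi$. They left general $p\gg n$ as an open problem. Rossell and Rubio (2018) and Miyake, Okazaki and Kawano (2026) obtained related BMA rates in fixed dimension.

Work on NLPs in higher dimension has concentrated on model selection. Johnson and Rossell (2012) proved that $P(M_t\mid y)\to1$ for $p\le n$. Shin, Bhattacharya and Johnson (2018) reached sub-exponential $p$ by taking $\tau\gg\log p$, and doubted that a fixed $\tau$ could work for $p>n$. Cao, Khare and Ghosh (2020) placed on $\tau$ a hyper-prior whose scale grows with $n$. Rossell (2022) bounded expected posterior model probabilities, including those under the pMOM prior with fixed $\tau$, and allowed for weak signals and misspecification. Normal approximations to the posterior are given by Fang and Ghosh (2024) for the pMOM prior and by Castillo, Schmidt-Hieber and van der Vaart (2015) for Laplace slabs. To our knowledge, neither BMA shrinkage rates for correlated $p\gg n$ designs nor matching lower bounds have been obtained.

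We make two contributions. First, we derive the rates without orthogonality, with unknown $\phi$ and growing $s$, over the whole range $q\log p=o(n)$ (Section \ref{sec:rates}). Second, we prove that they are optimal, and so decide exactly when \eqref{eq:classical} remains true (Section \ref{sec:optimal}). Section \ref{sec:examples} works out the consequences for standard model priors.

The proofs borrow several ideas. Bayes factors in invariant problems are likelihood ratios of a maximal invariant (Berger, Pericchi and Varshavsky 1998). Truncating likelihood ratios before taking moments is standard in sparse detection (Ingster and Suslina 2003), and Yang and Womack (2019) noted that averaged Bayes factors are heavy-tailed. To isolate one coefficient we use a direction of the kind introduced by Zhang and Zhang (2014), which we construct by Maurey's sampling argument (Pisier 1981).

\section{Estimation with many predictors}\label{sec:rates}

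A single spurious column conveys the idea. If its $z$-score is $z$, its Bayes factor is about $\int e^{\sqrt n zu-nu^2/2}\pi(u)\,du$, and for bounded $z$ this leads to \eqref{eq:classical}. Two things change in high dimensions. Some $z$-scores are as large as $\sqrt{2\log p}$, which moves $u$ to where the prior is no longer so small. Also, correlated spurious columns can enter a model together, with coefficients that stay away from zero but cancel in the fit.

Write $L=\log p$. For $j\notin t$, let $\Gamma_j=(X_t'X_t)^{-1}X_t'x_j$ and $\tx_j=x_j-X_t\Gamma_j$. For $A\subset t^c$ let $W_A=P(M_{t\cup A})/P(M_t)$. We assume the following throughout.
\begin{enumerate}[(C1)]
\item $p\to\infty$, $q\ge\max\{s+1,2\}$ and $qL=o(n)$.
\item $\|x_j\|^2\le bn$ for all $j$, and the eigenvalues of $X_k'X_k$ are at least $an$ whenever $k\supset t$ and $|k\setminus t|\le q$. The numbers $a,b$ may depend on $n$ but stay bounded away from $0$ and $\infty$.
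\item $\phi^*$ is fixed, and the $|\theta_i^*|$, $i\in t$, lie in a fixed interval $[c_0,C_0]\subset(0,\infty)$.
\item $P(M_k)$ depends only on $|k|$. With $r=W_{\{j\}}$ and $\lambda=(p-s)r$, we have $\sum_{|A|=m}W_A\le\lambda^m$ for all $m$. Both $r$ and $P(M_t)$ are at least $e^{-o(n)}$.
\end{enumerate}
Thus $r$ is the prior odds of adding a given variable to $M_t$, and $\lambda$ the odds of adding some variable. Condition (C4) holds for the uniform prior ($r=1$) and for independent inclusion with odds in $[p^{-C},1]$. It also holds for the Beta-Binomial(1,1) prior, where $\sum_{|A|=m}W_A=\binom{s+m}{m}$ and $\lambda=s+1$. All of these are truncated at $|k|\le q$.

The piMOM and peMOM rates are governed by
\begin{equation}\label{eq:F}
F=\min_{v>0}\Big\{\frac12\big(v-\sqrt{2L}\big)_+^2+\frac{a\tau n}{v^2}\Big\}\asymp\frac{n}{\sqrt n+L}.
\end{equation}
Here $F\sim\sqrt{2a\tau n}$ if $L=o(\sqrt n)$, and $F\sim a\tau n/(2L)$ if $L/\sqrt n\to\infty$. Our first result treats all coefficients at once. Proofs are in the Appendix.

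\begin{prop}\label{prop:total}
\begin{enumerate}[(i)]
\item Under the pMOM prior, if $\lambda(L/n)^{3/2}\to0$ then
\[
1-P(M_t\mid y)=O_p\{\lambda(L/n)^{3/2}\},\qquad
\sum_{j\notin t}E(|\theta_j|\mid y)=O_p\{\lambda(L/n)^2\}.
\]
\item Under the piMOM or peMOM prior, if $\limsup(\log\lambda)/F<1$ then both quantities are at most $\lambda e^{-\{1-o_p(1)\}F}$.
\item Under any of the three priors,
\[
E(\theta_t\mid y)=\hat\theta_t+(X_t'X_t)^{-1}\psi-\sum_{j\notin t}\Gamma_jE(\theta_j\mid y),
\]
where $\psi_i=\sqrt{\phi^*}\,(\log\pi)'(\theta_i^*/\sqrt{\phi^*})+o_p(1)$ uniformly in $i\in t$. In particular,
\[
\|E(\theta_t\mid y)-\hat\theta_t\|\le O_p(\sqrt s/n)+\sqrt{b/a}\sum_{j\notin t}|E(\theta_j\mid y)|.
\]
\end{enumerate}
\end{prop}

So the active estimates differ from the oracle by an explicit term of order $n^{-1}$ per coefficient, plus what leaks in from the spurious ones. We next consider one spurious coefficient.

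\begin{prop}\label{prop:single}
Let $j\notin t$, possibly depending on $n$.
\begin{enumerate}[(i)]
\item Let $Z_j=\tx_j'y/(\sqrt{\phi^*}\|\tx_j\|)\sim N(0,1)$. Under the conditions of Proposition \ref{prop:total}(i),
\[
E(\theta_j\mid y)=\frac{r\sqrt{\phi^*}}{\tau^{3/2}\|\tx_j\|^4}
\Big\{(Z_j^3+3Z_j)e^{Z_j^2/2}+o_p(1)+O_p\Big(\frac{\lambda L^3}{(nq)^{3/2}}\Big)\Big\}.
\]
\item Under the conditions of Proposition \ref{prop:total}(ii), $E(|\theta_j|\mid y)\le re^{-\{1-o_p(1)\}F}$. If moreover $\limsup(\log\lambda)/F\le0$, then for some $c>0$
\[
E(|\theta_j|\mid y)=O_p\big(rn^{-1/2}e^{-cG}\big),\qquad G=\min\{\sqrt n,\ q^{1/3}n/L\}.
\]
\item Suppose that $L=o(\sqrt n)$, and that $\log W_A=o(\sqrt n)$ for sets $A$ of bounded size with $|A|\le q-s$. Under the piMOM or peMOM prior, $\log|E(\theta_j\mid y)|=-\kappa_j+o_p(\sqrt n)$, where
\[
\kappa_j=\min_{j\in A\subset t^c,\ |A|\le q-s}\ \min_{u\in\mathbb R^A}
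\Big\{\frac12\Big\|\sum_{i\in A}u_i\tx_i\Big\|^2+\tau\sum_{i\in A}u_i^{-2}\Big\}
\in\big[\sqrt{2a\tau n},\sqrt{2b\tau n}\big].
\]
\end{enumerate}
\end{prop}

Since $an\le\|\tx_j\|^2\le bn$, part (i) turns the first bound in \eqref{eq:classical} into a limit law. Part (iii) identifies the constant in the second bound for every design. The proofs use only that $L\ge\log p$ and $L\to\infty$. Hence both propositions also cover bounded $p$, on letting $L$ diverge slowly.

\section{Optimality of the rates}\label{sec:optimal}

Propositions \ref{prop:total} and \ref{prop:single} contain terms that have no counterpart in fixed dimension. We now show that they are unavoidable, even for the signed estimates $E(\theta_j\mid y)$.

\begin{prop}\label{prop:lower}
\begin{enumerate}[(i)]
\item Let $X$ have independent $N(0,1)$ entries and let $s\le p/2$. With probability tending to one, (C2) holds with $a,b\to1$. The posterior odds against $M_t$ are, with probability tending to one, at least
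\[
c\lambda(L/n)^{3/2}\ \ \text{(pMOM)},\qquad \lambda e^{-\{1+o(1)\}F}\ \ \text{(piMOM, peMOM)}.
\]
Under the conditions of Proposition \ref{prop:total}(i) and (ii), respectively, $\sum_{j\notin t}|E(\theta_j\mid y)|$ is, with probability tending to one, at least
\[
c\lambda(L/n)^{2}\ \ \text{(pMOM)},\qquad \lambda e^{-\{1+o(1)\}F}\ \ \text{(piMOM, peMOM)}.
\]
\item Let $\theta^*=0$, and use either the Beta-Binomial(1,1) prior or independent inclusion with odds $1/p$, so that $r=1/p$ and $\lambda=1$. There are deterministic designs satisfying (C2) with the following properties. Under the pMOM prior, if $L/\sqrt{nq}\to\infty$ then
\[
rL^3n^{-7/2}q^{-3/2}\big/|E(\theta_1\mid y)|=O_p(1).
\]
Under the piMOM or peMOM prior, if $L/(\sqrt n\,q^{1/3})\to\infty$ then, with probability tending to one,
\[
|E(\theta_1\mid y)|\ge rn^{-1/2}\exp(-Cq^{1/3}n/L).
\]
\end{enumerate}
\end{prop}

In the designs of part (ii), every predictor has correlation of order $q^{-1/2}$ with $x_1$. The columns with large $z$-scores then pull $\theta_1$ away from zero. Under the piMOM and peMOM priors about $q^{1/3}$ of them act together.

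These lower bounds use that $\phi$ is unknown. If it is known, the residual sum of squares carries extra information against large spurious effects.

\begin{prop}\label{prop:known}
Suppose that $\phi=\phi^*$ is known.
\begin{enumerate}[(i)]
\item Propositions \ref{prop:total} and \ref{prop:single} remain valid. In the hypotheses and conclusions of their parts (i), $L$ may be replaced by $\min\{L,\sqrt n\}$.
\item Consider the piMOM or peMOM prior in the setting of Proposition \ref{prop:lower}(ii), with $L/(\sqrt n\,q^{1/3})\to\infty$. There are designs satisfying (C2) for which $|E(\theta_1\mid y)|\ge re^{-o(\sqrt n)}$ with probability tending to one.
\end{enumerate}
\end{prop}

\section{Examples}\label{sec:examples}

\subsection{Beta-Binomial prior}

Here $\lambda=s+1\le q=o(n/L)$. Therefore $\lambda(L/n)^{3/2}\to0$ and $\log\lambda=o(F)$, and $P(M_t\mid y)\to1$ under all three priors throughout (C1)--(C3). Propositions \ref{prop:single}--\ref{prop:known}, applied along subsequences for necessity, settle how far \eqref{eq:classical} extends.

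\begin{cor}
Consider the Beta-Binomial(1,1) prior. The rates \eqref{eq:classical} hold for all designs satisfying (C2) and all $\theta^*$ satisfying (C3) with bounded $s$ exactly in the following cases.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $\phi$ known & $\phi$ unknown\\ \hline
pMOM & always & $\log p=O(\sqrt{nq})$\\
piMOM, peMOM & $\log p=O(\sqrt n\,q^{1/3})$ & $\log p=O(\sqrt n\,q^{1/3})$\\ \hline
\end{tabular}
\end{center}
\end{cor}

When $q$ is close to its largest possible order $n/\log p$, the two boundaries are near $\log p=n^{2/3}$ and $\log p=n^{5/8}$.

\subsection{Uniform prior}

Let $s\le p/2$, so that $\lambda\asymp p$. The pMOM condition in Proposition \ref{prop:total} becomes
\[
p=o\{(n/\log n)^{3/2}\}.
\]
By Proposition \ref{prop:lower}(i), it is also necessary for $P(M_t\mid y)\to1$ under a Gaussian design.

For the other two priors we compare $L$ with $F$. Expanding the square in \eqref{eq:F} shows that $L<F$ if and only if $\sqrt{2L}<v/2+a\tau n/v^3$ for all $v\ge\sqrt{2L}$. Over $v>0$ the right side has minimum $\frac23(6a\tau n)^{1/4}$, attained at $v=(6a\tau n)^{1/4}$. The condition is therefore
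\[
\log p<\sqrt{8a\tau n/27}.
\]
Also, $L/F$ is a strictly increasing function of $L/\sqrt{a\tau n}$. Under a Gaussian design, $P(M_t\mid y)$ thus tends to $1$ if $\log p\le(1-\eta)\sqrt{8\tau n/27}$ and to $0$ if $\log p\ge(1+\eta)\sqrt{8\tau n/27}$, for any $\eta>0$. A fixed $\tau$ copes with far more than $n$ predictors.

\subsection{Two correlated predictors}

Suppose that $q\ge s+2$ and that two spurious columns $x_1,x_2$ have squared norm $n$, correlation $\varrho$, and are orthogonal to all other columns. Proposition \ref{prop:single}(iii) gives
\[
\kappa_1=\sqrt{2\tau n}\,\min\{1,\,2\sqrt{1-|\varrho|}\}.
\]
Once $|\varrho|>3/4$, the estimate of $\theta_1$ is driven by the model that adds both variables. Looking only at models of size $s+1$ gives the wrong exponent.

\section{Discussion}\label{sec:discussion}

The fast shrinkage of NLPs does not depend on orthogonality or on $p<n$. It weakens, in a way that we have quantified from both sides, when $\log p$ is large enough for noise variables to reach the region that the prior favors.

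Our results concern Gaussian linear models with signals bounded away from zero and a cap on the model size. We have not treated vanishing signals or other likelihoods. The constants $c$ and $C$ in the exponents of Propositions \ref{prop:single}(ii) and \ref{prop:lower}(ii) are not matched. For known $\phi$ and $\log p\gg\sqrt n$ we have found when \eqref{eq:classical} holds, but not the optimal rates.

\appendix
\section{Proofs}

\subsection{Notation and auxiliary results}

Rescaling $y$ changes only the prior on $\phi$, so we take $\phi^*=1$ and write $y=X\theta^*+\eps$ and $\sigma=\sqrt\phi$. The constants $c,C>0$ and the deterministic sequences $\epsilon_n\to0$ may change from line to line. Inequalities hold for large $n$, uniformly over models. We use four standard facts.
\begin{enumerate}[(F1)]
\item If $z$ is a standard normal vector and $f$ is $K$-Lipschitz, then $P\{f(z)\ge Ef(z)+x\}\le e^{-x^2/(2K^2)}$ (Boucheron, Lugosi and Massart 2013, Theorem 5.6).
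\item A density $e^{-U}$ on an interval with $U''\ge1$ has variance at most $1$ (Brascamp and Lieb 1976).
\item The singular values of an $n\times k$ standard normal matrix, $k\le n$, lie within $\sqrt k+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek 2001).
\item A sum of independent variables in $[0,B]$ with total mean $\mu$ exceeds $\mu/2$ with probability at least $1-e^{-\mu/(8B)}$ (Chernoff's bound).
\end{enumerate}

Let $\nu=n-s$, let $\te$ be the residual of $y$ under $M_t$, and let $V=\te/\|\te\|$. For $A\subset t^c$ and $u\in\mathbb R^A$ write
\[
m=|A|,\quad w=\sum_{i\in A}u_i\tx_i,\quad \Gamma u=\sum_{i\in A}u_i\Gamma_i,\quad \zeta=V'w,\quad \pi(u)=\prod_{i\in A}\pi(u_i).
\]
Applying (C2) to the vector $(-\Gamma u,u)$, and using exchangeability in (C4), gives
\begin{equation}\label{eq:basic}
\|u\|^2+\|\Gamma u\|^2\le\frac{\|w\|^2}{an}\quad(m\le q),\qquad
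\sum_{A\ni j,\,|A|=m}W_A\le mr\lambda^{m-1}.
\end{equation}

By (F1), a $\chi_m$ variable exceeds $\sqrt m+\{2m(L+\sqrt L)\}^{1/2}$ with probability at most $e^{-m(L+\sqrt L)}$. A union bound then gives a sequence $L'\ge L$ with $L'/L\to1$ such that the event
\[
\cE=\big\{|\zeta|\le\sqrt{2mL'/\nu}\,\|w\|\ \text{ for all $A$ with $m\le q$ and all }u\big\}
\]
has probability tending to one. It depends only on $V$. Let $\Omega$ be its intersection with the events $|\|\te\|^2-n|\le\epsilon_nn$ and $\|\eps-\te\|^2\le\epsilon_nn$, where $\epsilon_n$ is chosen so that $P(\Omega)\to1$.

With $R\sim\chi_\nu$, define
\[
\ell(w)=E_R\exp(R\zeta-\|w\|^2/2).
\]
Let $P_w$ be the law under which $\te$ is replaced by $w+z$, with $z$ standard normal in the $\nu$-dimensional residual space. Then $\ell(w)$ is the likelihood ratio of $V$ under $P_w$, so that
\begin{equation}\label{eq:change}
E\{\ell(w)1_{\mathcal A}\}=P_w(\mathcal A)\quad\text{for events $\mathcal A$ determined by $V$.}
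\end{equation}
By (F2), every exponential tilt of $\chi_\nu$ has variance at most $1$. Hence
\begin{equation}\label{eq:ell}
0\le\log\ell(w)+\|w\|^2/2-\zeta E(R)\le\zeta^2/2,\qquad E(R)=\sqrt\nu+O(\nu^{-1/2}).
\end{equation}
Let $\Pi$ project onto a proper subspace of the residual space that contains $w$, and put $S=\Pi\te/\|\te-\Pi\te\|$. Completing the square in $w$ and rescaling $R$ gives
\[
\ell(w)=(1+\|S\|^2)^{\nu/2}E_R\,e^{-\|w-RS\|^2/2}.
\]
If $\|S\|(1+\sqrt n-\sqrt\nu)\to0$, then $|R-\sqrt n|\,\|S\|\le1$ with probability at least $1/2$, and so
\begin{equation}\label{eq:elllow}
\ell(w)\ge\tfrac12(1+\|S\|^2)^{\nu/2}\exp\{-(\|w-\sqrt nS\|+1)^2/2\}.
\end{equation}

\paragraph{A working measure.}
Under $M_{t\cup A}$ change variables by
\[
\sigma=\|\te\|/R,\qquad \theta_A=\sigma u,\qquad \theta_t=\hat\theta_t+\sigma(\xi-\Gamma u).
\]
Then $\|y-X\theta\|^2/\phi=\|X_t\xi\|^2+R^2-2R\zeta+\|w\|^2$. Let $f_0(\sigma)$ be the prior density of $\log\sigma$. On the models containing $M_t$, the posterior is proportional to
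\begin{equation}\label{eq:post}
W_A\,\pi(u)\,e^{R\zeta-\|w\|^2/2}\,g(R,\xi-\Gamma u)\ du\ \chi_\nu(dR)\ N\{d\xi;0,(X_t'X_t)^{-1}\},
\end{equation}
where $g(R,x)=\sigma^{-s}f_0(\sigma)\prod_{i\in t}\pi(\hat\theta_i/\sigma+x_i)$.

We modify $g$ far from the truth. Let $\bar\sigma$ be $\sigma$ clipped to $[1/2,2]$, and let $\bar\pi(x)$ be $\pi$ evaluated at $|x|$ clipped to $[c_0/4,4C_0]$. Define $\bar g$ as $g$ with $\bar\sigma$ and $\bar\pi$ in place of $\sigma$ and $\pi$. On $\Omega$ we have $\|\hat\theta_t-\theta_t^*\|\to0$. Consequently $|\log\bar g|\le C(s+1)$, and $\log\bar g$ is $C(s+1)/\sqrt n$-Lipschitz in $R$ and $C\sqrt s$-Lipschitz in $x$.

Let $Q$ be the measure \eqref{eq:post} with $\bar g$ in place of $g$, scaled so that $A=\emptyset$ has mass $1$. Let $N\ge1$ be its total mass. Under $Q$ we compute $\theta$ with $\bar\sigma$ in place of $\sigma$. We write $Q(f;B)$ for the integral of $f$ over $B$.

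\begin{lemma}\label{lem:local}
Fix a small $\delta>0$ and let $\cG=\{\|X(\theta-\theta^*)\|\le\delta\sqrt n,\ |\phi-1|\le\delta\}$. On $\Omega$, the integral of $1+\|\theta\|_1$ over $\cG^c$ is at most $e^{-cn}$ under both the posterior and $Q$. Moreover
\[
|E(f\mid y)-Q(f)/N|\le e^{-cn}\quad\text{whenever }|f|\le1+\|\theta\|_1 .
\]
\end{lemma}

\begin{proof}
Let $D=\|X(\theta-\theta^*)\|^2/n$. By (C2), $\|\theta-\theta^*\|^2\le D/a$ and $1+\|\theta\|_1\le Cn(1+D)$. On $\Omega$, the projection of $\eps$ on the span of any $X_{k\cup t}$ with $|k|\le q$ has norm $o(\sqrt n)$. Hence $\|y-X\theta\|^2\ge(1-\epsilon_n)n(1+D)$.

Put $x=(1-\epsilon_n)(1+D)/\phi$. The likelihood satisfies
\[
\phi^{-n/2}e^{-\|y-X\theta\|^2/(2\phi)}\le e^{-n(1+\Lambda)/2+o(n)},\qquad \Lambda=\log(1+D)+(x-1-\log x).
\]
We have $\Lambda\ge\log(1+D)$ everywhere and $\Lambda\ge c$ on $\cG^c$. So on $\cG^c$ the likelihood times $1+\|\theta\|_1$ is at most $e^{-n/2-cn}$.

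The set $\{\|\theta_t-\theta_t^*\|_\infty\le1/n,\ |\phi-1|\le1/n\}$ in $M_t$ has prior mass at least $P(M_t)(c/n)^{s+1}$. This is $e^{-o(n)}$, because $s\log n=s\log s+s\log(n/s)=o(n)$. The likelihood on that set is $e^{-n/2+o(n)}$. This proves the claim for the posterior.

For $Q$, the factors $\bar g$, $1/\bar g$ and $\sum_AW_A\le1/P(M_t)$ are at most $e^{o(n)}$. On $\cE$ we have $R\zeta-\|w\|^2/2\le\epsilon_nR^2-\|w\|^2/4$, and $Ee^{2\epsilon_nR^2}=e^{o(n)}$. Since
\[
X(\theta-\theta^*)=(\eps-\te)+\bar\sigma X_t\xi+\bar\sigma w,
\]
on $\cG^c$ one of $|R-\sqrt n|$, $\|X_t\xi\|$ and $\|w\|$ exceeds $\delta\sqrt n/8$. The first two events have probability at most $e^{-cn}$, as $R\sim\chi_\nu$ and $\|X_t\xi\|\sim\chi_s$. The third is controlled by $e^{-\|w\|^2/4}$. Finally $1+\|\theta\|_1\le Cn(1+\|X_t\xi\|+\|w\|)$, and the Cauchy--Schwarz inequality gives the claim for $Q$.

On $\cG$ we have $\|\theta-\theta^*\|\le\delta/\sqrt a$. So the model contains $M_t$, no clipping occurs, and the posterior is proportional to $Q$. As $1+\|\theta\|_1\le Cn$ there, the last claim follows.
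\end{proof}

All rates in the propositions are at least $e^{-o(n)}$, so we ignore errors of size $e^{-cn}$ from now on. In particular, we identify $P(M_t\mid y)$ with $1/N$, and we may discard the region $\|w\|>\sqrt n$.

\begin{lemma}\label{lem:repr}
On $\Omega$, for $i=0,1$ and any integrable $f(A,u)$,
\[
Q(\bar\sigma^if)=\sigma_0^i\sum_AW_A\int f(A,u)\,\pi(u)\,\ell(w)\,e^{\rho_i}\,du .
\]
Here $\sigma_0\to1$, and $\rho_i=\rho_i(A,u)$ satisfies $|\rho_i|\le\bar\rho:=\epsilon_n\sqrt{m/L}\,\|w\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, replacing $\xi-\Gamma u$ by $\xi$ changes $\log\bar g$ by at most $C\sqrt{s/n}\,\|w\|$. Let $g_i(R)=E_\xi\{\bar\sigma^i\bar g(R,\xi)\}$. Its logarithm is $K$-Lipschitz, with $K=C(s+1)/\sqrt n$.

Let $\mu_\zeta$ be the law $\chi_\nu$ tilted by $e^{\zeta R}$. The derivative in $\zeta$ of $\log\{E(g_ie^{\zeta R})/E(e^{\zeta R})\}$ is the mean of the law proportional to $g_i\mu_\zeta$ minus the mean of $\mu_\zeta$. The function $g_ie^{KR}$ increases and $g_ie^{-KR}$ decreases, so the first mean lies between those of $\mu_{\zeta-K}$ and $\mu_{\zeta+K}$. By (F2), the derivative is at most $K$ in absolute value.

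The formula therefore holds with $\sigma_0=Eg_1/Eg_0$ and
\[
|\rho_i|\le C\sqrt{s/n}\,\|w\|+K|\zeta|\le C\sqrt{(s+1)L/n}\,\sqrt{m/L}\,\|w\|\quad\text{on }\Omega .
\]
Now $(s+1)L/n\to0$. Also $\sigma_0=Q(\bar\sigma;A=\emptyset)\to1$, by Lemma \ref{lem:local} with $\delta$ arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $h=\frac12\{(1-\epsilon_n)\|w\|-\sqrt{2mL}\}_+^2$ for a suitable $\epsilon_n\to0$.
\begin{enumerate}[(i)]
\item $E\{\ell(w)1_\cE\}\le e^{-h}$.
\item For $j\notin t$ and $K\ge1$ there is an event $\cD$ with $P(\cD)\ge1-K^{-2}$ such that, if $j\in A$ and $\|w\|\le\sqrt n$,
\[
E\{\ell(w)1_{\cE\cap\cD}\}\le C_K\exp\{-h/2-cn(u_j+\beta)^2\}.
\]
Here $c$ does not depend on $K$, and $\beta$ is a function of $(u_i)_{i\ne j}$ with $|\beta|\le Cq^{-1/2}\sum_{i\ne j}|u_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:change} we must bound $P_w(\cE)$. Let $\gamma=\sqrt{2mL'/\nu}=o(1)$, and split $z$ into its component $z_1$ along $w$ and the remainder $z_2$. Under $P_w$, the event $\cE$ implies
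\[
\sqrt{1-\gamma^2}\,\|w\|\le\gamma\|z_2\|-\sqrt{1-\gamma^2}\,z_1 .
\]
The right side is $1$-Lipschitz in $z$ with mean at most $\sqrt{2mL'}$. Apply (F1), and absorb $\gamma$ and $L'/L$ into $\epsilon_n$.

(ii) Let $\mathcal K$ consist of the combinations $\sum_{k\notin t,\,k\ne j}c_k\tx_k$ with $\sum|c_k|\le\varrho:=\frac12\sqrt{a(q-1)/b}$. A point of $\mathcal K$ is the mean of a random vector with values in $\{0,\pm\varrho\tx_k\}$. Averaging $q-1$ independent copies shows that it lies within $\varrho\sqrt{bn/(q-1)}=\sqrt{an}/2$ of the span of $q-1$ of these columns. By \eqref{eq:basic}, $\tx_j$ is at distance at least $\sqrt{an}$ from any such span.

Hence the unit vector $d$ pointing from the nearest point of $\mathcal K$ to $\tx_j$ satisfies
\[
d'\tx_j\ge\sqrt{an}/2+\varrho\max_{k\ne j}|d'\tx_k| .
\]
Thus $d'w=(d'\tx_j)(u_j+\beta)$ with $\beta$ as stated.

Put $\cD=\{\sqrt\nu\,|d'V|\le K\}$. Since $E(d'V)^2=1/\nu$, we have $P(\cD)\ge1-K^{-2}$. Under $P_w$, the event $\cD$ implies $|d'w|\le|d'z|+K(\sqrt n+\|z\|)/\sqrt\nu$. The right side is $2$-Lipschitz with mean at most $4K$, so $P_w(\cD)\le C_Ke^{-(d'w)^2/16}$ by (F1). To conclude, use $P_w(\cE\cap\cD)\le\{P_w(\cE)P_w(\cD)\}^{1/2}$.
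\end{proof}

We record some deterministic consequences. Since $(x-y)_+^2\ge x^2/2-y^2$ for $x,y\ge0$, and $h\ge h/L$, we have $h\ge\|w\|^2/(5L)-m$. Hence $\bar\rho\le\epsilon_n(m+h)$, and
\begin{equation}\label{eq:M}
e^{\bar\rho-h/2}\le C^m\exp(-cn\|u\|^2/L).
\end{equation}
For the piMOM and peMOM priors put $\Psi=h+\tau\sum_iu_i^{-2}$. We have $\sum_iu_i^{-2}\ge m^2/\|u\|^2\ge m^2an/\|w\|^2$. Taking $v=(1-\epsilon_n)\|w\|/\sqrt m$ in \eqref{eq:F} gives the first of the bounds
\begin{equation}\label{eq:E}
\Psi\ge(1-\epsilon_n)mF,\qquad \bar\rho\le\epsilon_n\Psi,\qquad \Psi\ge c\|u\|^2-m .
\end{equation}
The other two follow from the bounds on $h$ and $\bar\rho$, since $F\to\infty$. For each $\eta>0$ these two priors also satisfy
\begin{equation}\label{eq:pi}
(1+|x|)\pi(x)\le C_\eta e^{-(1-\eta)\tau/x^2}\quad\text{for all }x,\qquad \pi(x)\ge ce^{-\tau/x^2}\quad\text{for }|x|\le1 .
\end{equation}

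The last lemma serves for the lower bounds.

\begin{lemma}\label{lem:band}
Take at least $p/4$ independent standard normal vectors in dimension $n'\in[n/2,n]$. Let $S_k$ be the cotangent of the angle between the $k$th vector and a fixed vector. Let $J=[c_1\sqrt{2L_0},c_2\sqrt{2L_0}]$, where $0<c_1<c_2<1$ are fixed and $1\le L_0\le L$. With probability at least $1-\exp(-cp^{1-c_2^2})$,
\[
\sum_k(1+S_k^2)^{n'/2}\,1\{\sqrt nS_k\in J\}\ge cp\sqrt{L_0}.
\]
\end{lemma}

\begin{proof}
The variable $\sqrt{n'-1}\,S_k$ has a Student $t_{n'-1}$ law, so the density of $S_k$ is at least $c\sqrt n(1+x^2)^{-n'/2}$. Each summand thus has mean at least $c\sqrt{L_0}$. It is also at most $p^{c_2^2}$, and (F4) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:total}}

By Lemmas \ref{lem:repr} and \ref{lem:moment}(i), for $f(A,u)\ge0$,
\[
E\{1_\Omega Q(f)\}\le\sum_AW_A\int f\,\pi(u)e^{\bar\rho-h}du .
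\]
Also $|\theta_i|\le2|u_i|$ for $i\in A$.

(i) We have $\pi_M(x)\le Cx^2$. By \eqref{eq:M}, the integral is at most $\{C(L/n)^{3/2}\}^m$ for $f=1$. For $f=\|u\|_1$ it is at most $\sqrt{L/n}\,\{C(L/n)^{3/2}\}^m$. Multiply by $\lambda^m$, sum over $m\ge1$ and apply Markov's inequality. This bounds $N-1$ and $Q(\sum_{j\notin t}|\theta_j|)$ as required.

(ii) Fix a small $\eta>0$. By \eqref{eq:E} and \eqref{eq:pi},
\begin{equation}\label{eq:int}
\int(1+\|u\|_1)\pi(u)e^{\bar\rho-h}du\le C_\eta^m\int e^{-(1-2\eta)\Psi}du
\le C_\eta^me^{-(1-4\eta)mF}\int e^{-\eta\Psi}du\le e^{-(1-5\eta)mF}.
\end{equation}
For small $\eta$ we have $\lambda e^{-(1-5\eta)F}\to0$, and we conclude as in (i).

The same sums show that the models with $m\ge2$ contribute to $Q(\sum_{j\notin t}|\theta_j|)$ only
\begin{equation}\label{eq:second}
O_p\{\lambda^2(L/n)^{7/2}\}\ \text{ in (i)},\qquad\text{at most }\lambda^2e^{-\{2-o_p(1)\}F}\ \text{ in (ii)}.
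\end{equation}

(iii) Under $Q$ we have $\theta_t=\hat\theta_t+\bar\sigma\xi-\sum_{j\notin t}\Gamma_j\theta_j$. Gaussian integration by parts in $\xi$ gives $Q(\bar\sigma\xi)=(X_t'X_t)^{-1}Q(\bar\sigma\nabla_\xi\log\bar g)$. The $i$th entry of $\bar\sigma\nabla_\xi\log\bar g$ is $\bar\sigma(\log\bar\pi)'(\theta_i/\bar\sigma)$. It is bounded, and on $\cG$ it is within $C\delta$ of $(\log\pi)'(\theta_i^*)$.

Divide by $N$ and apply Lemma \ref{lem:local} with $\delta$ arbitrarily small, absorbing the exponentially small errors in $\psi$. The norm bound follows from (C2) and from $\|\Gamma_j\|^2\le b/a$, which is a case of \eqref{eq:basic}. \qed

\subsection{Proof of Proposition \ref{prop:single}}

In all three parts $N\to1$ in probability, by Proposition \ref{prop:total}.

\paragraph{Part (i).}
Consider first $A=\{j\}$ and substitute $v=u_j\|\tx_j\|$. On $\Omega\cap\{|Z_j|\le K\}$, \eqref{eq:ell} gives
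\[
\ell(w)e^{\rho_1}=\exp\{vZ_j-v^2/2+o(1)(|v|+v^2)\}.
\]
By Lemma \ref{lem:repr} and dominated convergence,
\[
Q(\theta_j;A=\{j\})=\frac{r}{\tau^{3/2}\|\tx_j\|^4}\Big\{\int\frac{v^3}{\sqrt{2\pi}}e^{vZ_j-v^2/2}dv+o_p(1)\Big\}.
\]
The integral equals $(Z_j^3+3Z_j)e^{Z_j^2/2}$. In the same way $Q(|\theta_j|;A=\{j\})=O_p(rn^{-2})$.

For $m\ge2$ we use Lemma \ref{lem:moment}(ii) and \eqref{eq:M}, and integrate first over $u_j$:
\[
\int|u_j|^3e^{-cn(u_j+\beta)^2}du_j\le Cn^{-1/2}(n^{-3/2}+|\beta|^3).
\]
We have $|\beta|^3\le Cq^{-3/2}m^2\sum_{i\ne j}|u_i|^3$. Integrating the other coordinates against $\prod_{i\ne j}u_i^2e^{-cnu_i^2/L}$ gives at most
\[
C_KC^mn^{-2}\{1+(L/q)^{3/2}\}(L/n)^{3(m-1)/2}.
\]
We sum with the weights in \eqref{eq:basic} and apply Markov's inequality, with $K$ arbitrarily large. The result is
\[
Q(|\theta_j|;m\ge2)=O_p\big[rn^{-2}\lambda(L/n)^{3/2}\{1+(L/q)^{3/2}\}\big],
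\]
which proves (i).

If we restrict to $|u_j|\le u_0$, the integral over $u_j$ is at most $Cn^{-1/2}u_0^3$. We note for later use that
\begin{equation}\label{eq:smallM}
Q(|\theta_j|;|u_j|\le u_0)=O_p(rn^{-2})+u_0^3\,O_p\{r\lambda n^{-1/2}(L/n)^{3/2}\},
\end{equation}
with tightness constants that do not depend on $u_0$.

\paragraph{Part (ii).}
The first bound follows from \eqref{eq:int} and \eqref{eq:basic}. For the second we claim that
\begin{equation}\label{eq:claim}
\Psi+n(u_j+\beta)^2\ge cG .
\end{equation}
If $L\le\sqrt n$ or $m>q^{1/3}$, this follows from $\Psi\ge mF/2$. Suppose then that $L>\sqrt n$ and $m\le q^{1/3}$. If $\|w\|^2\ge8mL$, then $h\ge cL\ge c\sqrt n$. Otherwise $\|u\|_1\le Cm\sqrt{L/n}$, so that $\beta^2\le CL/(nq^{1/3})$. If now $|u_j|\le2|\beta|$, then $\tau u_j^{-2}\ge cq^{1/3}n/L$. If $|u_j|>2|\beta|$, then $n(u_j+\beta)^2+\tau u_j^{-2}\ge nu_j^2/4+\tau u_j^{-2}\ge\sqrt{\tau n}$. This proves \eqref{eq:claim}.

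By Lemma \ref{lem:moment}(ii), \eqref{eq:E} and \eqref{eq:pi}, we must integrate $C_KC^m\exp\{-\Psi/3-cn(u_j+\beta)^2\}$. Split $\Psi/3$ into three equal parts and the square into two. One part of each gives a factor $e^{-cG}$, by \eqref{eq:claim}. The second part of $\Psi$ gives $e^{-mF/10}$. What remains integrates to at most $C^mn^{-1/2}$, by the last bound in \eqref{eq:E}. Since $\lambda\le e^{o(F)}$, summing with the weights in \eqref{eq:basic} proves (ii).

Using $\Psi\ge\tau u_j^{-2}$ in place of \eqref{eq:claim} gives, with $c$ not depending on $u_0$,
\begin{equation}\label{eq:smallE}
Q(|\theta_j|;|u_j|\le u_0)=O_p\big(rn^{-1/2}e^{-c/u_0^2}\big).
\end{equation}

\paragraph{Part (iii).}
Let $\Phi=\|w\|^2/2+\tau\sum_iu_i^{-2}$. By \eqref{eq:basic}, $\Phi\ge m\sqrt{2a\tau n}$, and taking $A=\{j\}$ gives $\kappa_j\le\sqrt{2b\tau n}$. Fix a small $\eta>0$ and let
\[
B=\{(A,u):j\in A,\ m\le q-s,\ \Phi\le(1+\eta)\kappa_j\}.
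\]
On $B$ the size $m$ is bounded, $|u_i|\asymp n^{-1/4}$ and $\|w\|\asymp n^{1/4}$, with constants that do not depend on $\eta\le1$. Put $N_\pm=Q(|\theta_j|;B\cap\{\pm u_j>0\})$.

\emph{Size of the contributions.} By \eqref{eq:int}, for a large constant $m_0$ the sets with $m>m_0$ contribute at most $e^{-2\kappa_j}$ to $Q(|\theta_j|)$, with probability tending to one. There are $e^{o(\sqrt n)}$ other sets, each with $W_A=e^{o(\sqrt n)}$. For these, \eqref{eq:ell} shows that on $\Omega$
\[
|\log\ell(w)+\rho_1+\|w\|^2/2|\le\eta'\|w\|^2/2+C_{\eta'}L\quad\text{for every }\eta'>0 .
\]
By \eqref{eq:pi}, the integrand in Lemma \ref{lem:repr} is then at most $e^{-(1-\eta')\Phi+o(\sqrt n)}$. Also $\int e^{-\eta'\Phi}du$ is bounded. Therefore, with probability tending to one,
\[
Q(|\theta_j|;B^c)\le e^{-(1+\eta/2)\kappa_j},\qquad \log N_\pm\le-\kappa_j+o(\sqrt n).
\]
Let $u^\circ$ attain $\kappa_j$. Integrating over cubes of side $1/n$ around $\pm u^\circ$ gives the reverse bound, so $\log N_\pm=-\kappa_j+o_p(\sqrt n)$. It remains to show that $N_+$ and $N_-$ do not cancel.

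\emph{No cancellation.} Uniformly on $B$, \eqref{eq:ell} and Lemma \ref{lem:repr} give $\log\ell(w)+\rho_1=\eps'w-\|w\|^2/2+o_p(n^{1/4})$. Hence $\log N_\pm=\log I_\pm+o_p(n^{1/4})$, where
\[
I_\pm=\sum_AW_A\int_{B\cap\{\pm u_j>0\}}|u_j|\,\pi(u)\,e^{\eps'w-\|w\|^2/2}\,du .
\]
Take a point of $B$ and multiply $u_j$ by $1+x$, with $0<x<1$. This cannot lower $\Phi$ by more than $\eta\kappa_j$, so
\[
x\,u_j\tx_j'w+\tfrac12x^2u_j^2\|\tx_j\|^2-\tau u_j^{-2}\{1-(1+x)^{-2}\}\ge-\eta\kappa_j .
\]
Thus $x\,u_j\tx_j'w\ge\sqrt n(cx-Cx^2-C\eta)$. Choosing first $x$ and then $\eta$ small, we get $\mathrm{sign}(u_j)\,\tx_j'w\ge cn^{3/4}$ on $B$.

So $\log(I_+/I_-)$ increases at rate at least $cn^{1/4}$ in the standard normal coordinate $Z_j$ of $\eps$, with the other coordinates held fixed. It follows that $P\{|\log(I_+/I_-)|\le xn^{1/4}\}\le Cx$ for all $x>0$. Therefore $|N_+-N_-|\ge\max(N_+,N_-)/2$ with probability tending to one, which proves (iii). \qed

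\subsection{Proof of Proposition \ref{prop:lower}, Part (i)}

Condition (C2) with $a,b\to1$ follows from (F3), a union bound and $qL=o(n)$. Replacing $a$ by $1$ changes $F$ by a factor $1+o(1)$, so we use $a=1$ in \eqref{eq:F}.

Given $X_t$ and $\eps$, the $\tx_k$, $k\notin t$, are independent standard normal vectors in the residual space. Let $S_k$ be the cotangent of the angle between $\tx_k$ and $V$. Fix a small $\eta>0$, and call $k$ good if $Z:=\sqrt nS_k$ lies in $[(1-2\eta)\sqrt{2L},(1-\eta)\sqrt{2L}]$. By Lemma \ref{lem:band}, with probability tending to one,
\begin{equation}\label{eq:good}
\sum_{k\ \mathrm{good}}(1+S_k^2)^{\nu/2}\ge c_\eta\,p\sqrt L .
\end{equation}

For a good $k$, take $A=\{k\}$ and $v=u_k\|\tx_k\|$. For $v>0$, \eqref{eq:ell} and $E e^{-R\zeta}\le1$ give $\ell(-w)/\ell(w)\le e^{-cv\sqrt L}$, while $\bar\rho=o(v)$. So the integrand of $Q(\theta_k;A=\{k\})$ at $-v$ is, in absolute value, at most $e^{-v}$ times that at $v$. The signed integral is therefore at least half of the integral over any subset of $\{v\ge1\}$. Since $s\sqrt L/n\to0$, the bound \eqref{eq:elllow} applies:
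\[
\ell(w)\ge\tfrac12(1+S_k^2)^{\nu/2}e^{-(|v-Z|+1)^2/2}.
\]

For the pMOM prior, integrate over $v\in[Z,Z+1]$. There $\bar\rho=o(1)$, $u_k\asymp\sqrt{L/n}$ and $\pi(u_k)\asymp L/n$. With \eqref{eq:good} we obtain
\[
N-1\ge c\lambda(L/n)^{3/2},\qquad \sum_{k\ \mathrm{good}}Q(\theta_k;A=\{k\})\ge c\lambda(L/n)^2 .
\]

For the other two priors, let $v_*$ be the minimizer in \eqref{eq:F}, so that $\sqrt{2L}\le v_*\le\sqrt{2L}+\sqrt{2F}$. Integrate over $v\in[v_0,v_0+1]$, where $v_0=v_*Z/\sqrt{2L}$. On this interval
\[
|v-Z|\le v_*-\sqrt{2L}+1,\qquad \tau u_k^{-2}\le(1+C\eta)\tau n/v_*^2,\qquad \bar\rho=o(F),
\]
and $c\sqrt{L/n}\le u_k\le1$. By \eqref{eq:pi} and \eqref{eq:good}, the same two quantities are at least $c_\eta\lambda(L/n)e^{-(1+C\eta)F}$. Here $\log(n/L)=o(F)$, and $\eta$ is arbitrary.

The bounds on $N-1$ give the claims about the posterior odds. Under the conditions of Proposition \ref{prop:total} we have $N\to1$, and the contribution \eqref{eq:second} of the larger models is of smaller order. This gives the claims about $\sum_{j\notin t}|E(\theta_j\mid y)|$. \qed

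\subsection{Proof of Proposition \ref{prop:lower}, Part (ii)}

In both cases $q\ll\sqrt n\ll L$, $\nu=n$ and $W_A\ge p^{-|A|}$. In this proof $m$ counts the variables other than $x_1$. We take $m=1$ for the pMOM prior and $m=\lfloor q^{1/3}\rfloor$ for the others, so that $m+1\le q$. Let $B_n$ denote the asserted lower bound, that is, $rL^3n^{-7/2}q^{-3/2}$ or $rn^{-1/2}\exp(-Cq^{1/3}n/L)$.

\paragraph{The design.}
Let $z_2,\ldots,z_p$ be independent standard normal vectors in $\mathbb R^{n-2}$, and set
\[
x_1=(\sqrt n,0,0),\qquad x_k=(\sqrt{n/q},\sqrt{n/L},z_k)\quad(k\ge2).
\]
Split $\eps=(\eps_1,\eps_2,\eps_0)$ in the same way. For $u$ with at most $q$ non-zero entries, put $U=\sum_{k\ge2}u_k$. By (F3), with probability tending to one,
\[
\|Xu\|^2\ge n(u_1+U/\sqrt q)^2+\frac n2\sum_{k\ge2}u_k^2\ge\frac n6\|u\|^2
\]
for all such $u$. Thus (C2) holds. With probability tending to one, $\|\eps_0\|^2$ and all $\|z_k\|^2$ are $n\{1+o(1)\}$, and $|z_k'z_l|\le C\sqrt{nL}$ for all $k\ne l$.

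\paragraph{Good tuples.}
For distinct $k_1,\ldots,k_m\ge2$, let $S_i$ be the cotangent of the angle between the residuals of $z_{k_i}$ and $\eps_0$ after regressing on $z_{k_1},\ldots,z_{k_{i-1}}$. Call the tuple good if all $\sqrt nS_i$ lie in $J=[\sqrt L/2,\sqrt L]$.

Apply Lemma \ref{lem:band} conditionally on $\eps_0$ and on each initial segment of a tuple. There are at most $e^n$ segments, and each fails with probability at most $e^{-c\sqrt p}$. So with probability tending to one,
\begin{equation}\label{eq:tuples}
\sum_{\text{good tuples}}\ \prod_{i=1}^m(1+S_i^2)^{n/2}\ge(cp\sqrt L)^m .
\end{equation}
By Fubini's theorem we can fix values of the $z_k$ for which all these events have conditional probability tending to one. This is our design.

Fix a good tuple and let $\mu=\max_i|z_{k_i}'\eps_0|$. As $m\sqrt{L/n}\to0$, the Gram matrix of the tuple is $n(I+\Delta)$, where the absolute row sums of $\Delta$ are $o(1)$. The least squares coefficients of $\eps_0$ on any initial segment are therefore $z_{k_i}'\eps_0/n+o(\mu/n)$.

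It follows that the two residuals defining $S_i$ have inner product $z_{k_i}'\eps_0+o(\mu)$. Both have squared norm $n\{1+o(1)\}$, so this inner product is also $\{1+o(1)\}nS_i$. Hence $\mu\le C\sqrt{nL}$, and the coefficients on the full tuple satisfy
\[
\hat c_i=S_i+o(\sqrt{L/n})\asymp\sqrt{L/n}.
\]

\paragraph{A lower bound for $E(|\theta_1|\mid y)$.}
Work on the event $|\eps_1|,|\eps_2|\le K$. Apply \eqref{eq:elllow} to the span of the first two coordinate vectors and the $z_{k_i}$. Then
\[
1+\|S\|^2\ge\prod_i(1+S_i^2),\qquad \sqrt nS=\omega\Big(\eps_1,\eps_2,\sum_i\hat c_iz_{k_i}\Big),
\]
where $\omega\to1$ and $\|S\|\to0$. With $A=\{1,k_1,\ldots,k_m\}$, consider the set of $u$ given by
\[
|u_{k_i}-\omega\hat c_i|\le n^{-1/2}\quad(1\le i\le m),\qquad |u_1+U/\sqrt q|\le n^{-1/2}.
\]
It has volume $(2/\sqrt n)^{m+1}$. On it
\[
u_{k_i}\asymp\sqrt{L/n},\qquad |u_1|\asymp m\sqrt{L/(nq)},\qquad \|w-\sqrt nS\|\le C(m+K),\qquad \bar\rho\le Cm .
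\]
Each $A$ arises from at most $m!\le e^{m^2}$ tuples. By \eqref{eq:tuples}, these sets contribute to $Q(|\theta_1|)$ at least
\[
c_K\,r\,n^{-1/2}(L/n)^{m/2}e^{-Cm^2}\inf|u_1|\pi(u).
\]
For the pMOM prior the infimum is at least $c(L/n)\{L/(nq)\}^{3/2}$. For the other two, \eqref{eq:pi} shows that it is at least
\[
c^m(L/n)\exp\{-Cmn/L-Cnq/(m^2L)\},
\]
and $m\le q\le n/L$. In both cases the contribution is at least $c_KB_n$.

\paragraph{No cancellation.}
Let $u_0=\eta m\sqrt{L/(nq)}$ with $\eta>0$ small. Let $N_\pm$ be the integral of $|\theta_1|$ times the likelihood, with respect to the prior, over $\{\pm\theta_1\ge u_0,\ |\phi-1|\le\delta\}$. Since $N\to1$, the last step and Lemma \ref{lem:local} show that $N_++N_-$ is at least $c_KB_n$ times the marginal likelihood. The constant $c_K$ does not depend on $\eta$ or $\delta$.

The unit vector $d\propto(1,-\sqrt{L/q},0)$ is orthogonal to all $x_k$ with $k\ge2$. Moreover $\gamma=d'x_1\ge\sqrt{nq/(2L)}$, so that $\gamma u_0\ge\eta/2$. The derivative of the log-likelihood in the coordinate $\eps_d=d'\eps$ is $(\gamma\theta_1-\eps_d)/\phi$. For $|\eps_d|\le K$, and $\delta$ small depending on $\eta$ and $K$,
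\[
\frac{\partial}{\partial\eps_d}\log\frac{N_+}{N_-}\ge\frac{2\gamma u_0}{1+\delta}-\frac{2K\delta}{1-\delta^2}\ge\frac\eta2 .
\]
Hence $|\log(N_+/N_-)|\ge\eta^2$ except on an event of probability at most $2\eta+K^{-2}$. Outside that event, $|N_+-N_-|\ge\eta^2(N_++N_-)/3$.

It remains to bound the contribution of $|\theta_1|<u_0$, where $|u_1|\le2u_0$. For the pMOM prior it is $o_p(B_n)+\eta^3O_p(B_n)$, by \eqref{eq:smallM}. For the other two it is $O_p\{rn^{-1/2}\exp(-c\eta^{-2}q^{1/3}n/L)\}$, by \eqref{eq:smallE}, and this is $o_p(B_n)$ for small $\eta$.

Choosing $K$ large and then $\eta$ small, we conclude that $B_n/|E(\theta_1\mid y)|=O_p(1)$. For the piMOM and peMOM priors the asserted form follows on enlarging $C$, since $q^{1/3}n/L\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:known}}

\paragraph{Part (i).}
Now $\sigma=1$, the variable $R=\|\te\|$ is not integrated, and $\ell(w)=\exp(\eps'w-\|w\|^2/2)$. This is the likelihood ratio of $\te$ under $P_w$, so \eqref{eq:change} holds for all events determined by $\te$. Inequality \eqref{eq:ell} holds with $\|\te\|$ in place of $E(R)$. Lemmas \ref{lem:local}--\ref{lem:moment} hold with the steps concerning $R$ omitted, and now $|\rho_i|\le C\sqrt{s/n}\,\|w\|$. The proofs of Propositions \ref{prop:total} and \ref{prop:single} then apply unchanged.

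Suppose that $L>\sqrt n$, so that $s\le\sqrt n$. The event $\mathcal N=\{\|\te\|^2\le\nu+K\sqrt n\}$ has probability at least $1-2K^{-2}$. With $x=n^{-1/2}$, the Laplace transform of the non-central $\chi^2$ law gives
\[
P_w(\mathcal N)\le e^{x(\nu+K\sqrt n)}(1+2x)^{-\nu/2}e^{-x\|w\|^2/(1+2x)}\le e^{K+1}e^{-\|w\|^2/(2\sqrt n)} .
\]
So Lemma \ref{lem:moment} holds with $\mathcal N$ in place of $\cE$ and $h=\|w\|^2/(2\sqrt n)$, up to a factor $C_K$. Also $|\rho_i|\le\|w\|^2/(8\sqrt n)+C$. Hence \eqref{eq:M} holds with $\sqrt n$ in place of $L$. This is the only way in which $L$ enters the pMOM bounds.

\paragraph{Part (ii).}
We have $q^{4/3}/\sqrt n=(qL/n)(q^{1/3}\sqrt n/L)\to0$. Choose $M\to\infty$ so slowly that
\[
L_0=Mq^{1/3}\sqrt n\le L,\qquad M^3q^{4/3}=o(\sqrt n).
\]
Repeat the proof of Proposition \ref{prop:lower}(ii) with $L_0$ in place of $L$ in the design, in $J$, in $u_0$ and in $B_n$.

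The only step to change is \eqref{eq:elllow}. It becomes $\ell(w)=\exp(\|\Pi\eps\|^2/2-\|w-\Pi\eps\|^2/2)$, so that $\omega=1$. For a good tuple put $x=\sum_i\log(1+S_i^2)\le mL_0/n$. Then, uniformly over good tuples,
\[
\|\Pi\eps\|^2\ge\|\eps_0\|^2(1-e^{-x})\ge nx-O_p(\sqrt n\,x+nx^2)\ge nx-O_p(M^2q^{4/3}).
\]
The last term is $o_p(\sqrt n/M)=o_p(q^{1/3}n/L_0)$, so it is absorbed in the constant $C$ of $B_n$. We obtain $|E(\theta_1\mid y)|\ge rn^{-1/2}e^{-C\sqrt n/M}$ with probability tending to one. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berger, J. O., Pericchi, L. R. and Varshavsky, J. A. (1998). Bayes factors and marginal distributions in invariant situations. \emph{Sankhy\=a A} 60, 307--321.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.

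Cao, X., Khare, K. and Ghosh, M. (2020). High-dimensional posterior consistency for hierarchical non-local priors in regression. \emph{Bayesian Anal.} 15, 241--262.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 1986--2018.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366.

Fang, X. and Ghosh, M. (2024). Bernstein von-Mises theorem for g-prior and nonlocal prior. arXiv:2401.14584.

Ingster, Y. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Johnson, V. E. and Rossell, D. (2010). On the use of non-local prior densities in Bayesian hypothesis tests. \emph{J. R. Stat. Soc. B} 72, 143--170.

Johnson, V. E. and Rossell, D. (2012). Bayesian model selection in high-dimensional settings. \emph{J. Amer. Statist. Assoc.} 107, 649--660.

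Miyake, J., Okazaki, A. and Kawano, S. (2026). Variable fusion and selection via a spike-and-slab approach with nonlocal priors. arXiv:2604.25268.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.

Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. \emph{Bayesian Anal.} 17, 565--591.

Rossell, D. and Rubio, F. J. (2018). Tractable Bayesian variable selection: beyond normality. \emph{J. Amer. Statist. Assoc.} 113, 1742--1758.

Rossell, D. and Telesca, D. (2017). Nonlocal priors for high-dimensional estimation. \emph{J. Amer. Statist. Assoc.} 112, 254--265. Preprint arXiv:1402.5107 (2014).

Rossell, D., Telesca, D. and Johnson, V. E. (2013). High-dimensional Bayesian classifiers using non-local priors. In \emph{Statistical Models for Data Analysis}. Springer.

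Shin, M., Bhattacharya, A. and Johnson, V. E. (2018). Scalable Bayesian variable selection using nonlocal prior densities in ultrahigh-dimensional settings. \emph{Statist. Sinica} 28, 1053--1078.

Yang, Z. and Womack, A. (2019). Revisiting high dimensional Bayesian model selection for Gaussian regression. arXiv:1905.06224.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 217--242.

\endgroup
\end{document}
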